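\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CAT}{\text{\rm CAT}}
\newcommand{\CBB}{\text{\rm CBB}}
\newcommand{\ball}{\mathcal{B}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Curvature bounds on warped products]{A short proof of the converse\\ warped product theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexander and Bishop characterized the warped products of metric spaces that have curvature bounded above or below. They proved their conditions sufficient in 2004 and necessary in 2016. This paper gives a short proof of necessity, in full generality, and of the gradient formulas for the bound on the fiber. Upper and lower bounds are treated by the same three arguments: a second-order expansion of distance, which controls the warping function, and two limits of rescalings, which control the fiber. The proof needs neither the Gauss equation for subspaces nor globalization for incomplete spaces.
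\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cones, suspensions and many gluings are instances of the warped product $B\times_fF$, where the function $f$ is allowed to vanish. In \cite{ab04}, Alexander and Bishop found conditions on $B$, $f$ and $F$ under which this space has an upper or a lower curvature bound. The main result of \cite{ab16} is the converse, that a curvature bound forces every one of these conditions. We give a shorter proof of that result. As in \cite{ab16}, the sufficiency of the conditions is quoted from \cite{ab04}; it plays no part in the proof of the converse.

The only earlier proof of the converse that we know is the original one. For upper bounds, it develops the Clairaut theory of geodesics, estimates the extrinsic curvature of the fibers, applies the Gauss equation of \cite{ab06}, and then globalizes. For lower bounds, it uses quasigeodesics, three inductions through warped spaces of directions, and Petrunin's globalization theorem for incomplete spaces \cite{pt16}. Its authors remark that they know no way around the last theorem. None of these steps occurs below, and no result of \cite{ab16} is assumed.

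Our argument runs as follows. The distance between nearby horizontal leaves is governed by $\int f^{-2}$, and triangle comparison turns this into convexity or concavity of $f$. The fiber, or a cone over it, is a pointwise limit of rescaled subsets of $B\times_fF$, so it inherits a \emph{global} four-point comparison at once. Ekeland's variational principle supplies the lower bounds on $f$ that these limits require. Finally, the partial double of the base is locally exhausted by compact, locally convex sets, to which the classical globalization theorem applies.

Several ingredients have precedents. From \cite[\S\S 6, 7]{ab16} we keep the ideas of passing four-point comparisons to limits of vertical leaves, of doubling a warped product with interval fiber, and of excluding zeros of $f$ by branching. Our exhaustion perturbs $f$ by a strictly concave function, in the spirit of \cite{akp08}; a perturbation of that type is mentioned, for a different step, in \cite[Remark 6.5]{ab16}. Lemma \ref{lem:support} is from \cite{pt07}, and our use of Ekeland's principle is standard in the theory of error bounds \cite{ac}. A general theorem on gluing along extremal parts of the boundary, which we do not need, is due to Mitsuishi \cite{m}.

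\section{Statement of theorems}\label{sec:statements}

Fix $\kappa\in\R$. Put $\varpi=\pi/\sqrt\kappa$ if $\kappa>0$, and $\varpi=\infty$ otherwise. A locally Lipschitz function is \emph{$\kappa$-convex} if its restriction $g$ to each unit-speed geodesic satisfies $g''+\kappa g\ge0$ in the generalized sense, and \emph{$\kappa$-concave} if $g''+\kappa g\le0$. The classes $\CAT^\kappa$ and $\CBB^\kappa$ are specified in Section \ref{sec:background}.

Throughout, $B$ and $F$ are intrinsic spaces, $F$ is not a point, and $f:B\to[0,\infty)$ is Lipschitz on bounded sets and not identically zero. We write
\[
W=B\times_fF,\qquad Z=f^{-1}(0),
\]
and $d_Z$ for the distance from $Z$ in $B$. The infimum of the empty set is $\infty$; in particular $d_Z\equiv\infty$ if $Z=\emptyset$. A \emph{realizer} is a unit-speed geodesic $\alpha:[0,L]\to B$, $L>0$, with $d_Z(\alpha(t))=t$. Its \emph{footpoint} is $\alpha(0)$, and its \emph{slope} is the right derivative $(f\circ\alpha)^+(0)$.

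The following are Theorems 2.2--2.4 of the arXiv version of \cite{ab16}.

\begin{thm}[$\CAT^\kappa$]\label{thm:A}
$W\in\CAT^\kappa$ if and only if all of the following hold.
\begin{enumerate}
\item $B\in\CAT^\kappa$ and $f$ is $\kappa$-convex.
\item If $Z=\emptyset$, then $F\in\CAT^{\kappa_F}$ with $\kappa_F=\kappa(\inf f)^2$.
\item If $Z\ne\emptyset$, then $F\in\CAT^{\kappa_F}$ with $\kappa_F=\min\{\kappa_{\rm foot},\kappa_{\rm far}\}$, where
\begin{align*}
\kappa_{\rm foot}&=\inf\{(f\circ\alpha)^+(0)^2:\alpha\text{ a realizer}\},\\
\kappa_{\rm far}&=\inf\{\kappa f(p)^2:d_Z(p)\ge\varpi/2\}.
\end{align*}
\end{enumerate}
\end{thm}

For $B\in\CBB^\kappa$, let $B^\dag$ consist of two copies of $B$ glued along the closure of $\partial B-Z$. If that set is empty, put $B^\dag=B$. Let $f^\dag$ equal $f$ on each copy.

\begin{thm}[$\CBB^\kappa$]\label{thm:B}
$W\in\CBB^\kappa$ if and only if all of the following hold.
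\begin{enumerate}
\item $B\in\CBB^\kappa$ and $f$ is $\kappa$-concave.
\item $B^\dag\in\CBB^\kappa$ and $f^\dag$ is $\kappa$-concave.
\item If $Z=\emptyset$, then $F\in\CBB^{\kappa_F}$ with $\kappa_F=\kappa(\inf f)^2$.
\item If $Z\ne\emptyset$, then $F\in\CBB^{\kappa_F}$ with
\[
\kappa_F=\sup\{(f\circ\alpha)^+(0)^2:\alpha\text{ a realizer}\}<\infty.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:C}
Suppose $Z\ne\emptyset$.

\emph{(a)} Under condition (1) of Theorem \ref{thm:A},
\[
\kappa_{\rm foot}=\lim_{\epsilon\to0}\,\inf\{|\nabla_p(-f)|^2:0<d_Z(p)\le\epsilon\}.
\]

\emph{(b)} Under conditions (1) and (2) of Theorem \ref{thm:B}, the supremum in its condition (4) equals $\sup\{|\nabla_zf|^2:z\in Z\}$.
\end{thm}

\begin{rems}
(a) If $B$ is a point, then $W$ is a rescaling of $F$ and there is nothing to prove. We assume from now on that $B$ is not a point.

(b) Our proofs of necessity and of Theorem \ref{thm:C} require only that $f$ be locally Lipschitz.
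\end{rems}

\section{Background and conventions}\label{sec:background}

\subsection{Curvature bounds}
Distance is written $|xy|$, open balls are written $\ball(x,r)$, and geodesics are minimizing. Let $\tilde\angle(x;y,z)$ be the angle at $x$ in the model triangle of curvature $\kappa$. It is defined when the three points are distinct and the perimeter is $<2\varpi$. A quadruple $x,y,z,w$ satisfies \emph{lower $\kappa$-comparison} if
\[
\tilde\angle(x;y,z)+\tilde\angle(x;z,w)+\tilde\angle(x;w,y)\le2\pi .
\]
It satisfies \emph{upper $\kappa$-comparison} if the inequality
\[
\tilde\angle(x;z,w)\le\tilde\angle(x;z,y)+\tilde\angle(x;y,w)
\]
holds, either as written or with $x$ and $y$ interchanged. Each comparison is considered to hold if one of its angles is undefined. Thus in a failing quadruple all six distances are $<\varpi$. Failure is an open condition on these distances and $\kappa$, so \emph{both comparisons pass to pointwise limits of metrics, with $\kappa$ allowed to converge as well}.

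A complete intrinsic space is in $\CAT^\kappa$ if all its quadruples satisfy upper $\kappa$-comparison. It is in $\CBB^\kappa$ if they all satisfy lower $\kappa$-comparison, its Hausdorff dimension is finite, and its diameter is $\le\varpi$; it is then proper and geodesic. These conventions agree with \cite{ab16}, the diameter bound serving only to exclude long intervals and circles.

A \emph{sinusoid} is a solution of $y''+\kappa y=0$. Let $\sn$ be the sinusoid with $\sn0=0$ and $\sn'0=1$, and put $\cs=\sn'$ and $\md t=\int_0^t\sn$. We use the following standard facts \cite{akp,bbi,bh}.

\begin{enumerate}
\item[(F1)] In a $\CAT^\kappa$ space, let $\gamma$ be a unit-speed geodesic in $\ball(x,\varpi/2)$. Then $w(t)=\md|x\,\gamma(t)|$ satisfies $w''+\kappa w\ge1$. In a $\CBB^\kappa$ space, $w''+\kappa w\le1$.

\item[(F2)] Call a geodesic \emph{stable} if constant-speed curves whose endpoints and lengths converge to its own must converge to it uniformly. In a $\CAT^\kappa$ space, geodesics of length $<\varpi$ are stable. In a proper intrinsic space with lower $\kappa$-comparison, geodesics do not branch. So a subarc of the interior of a geodesic is the only geodesic between its ends, and is stable by the Arzel\`a--Ascoli theorem.

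\item[(F3)] Let $S$ be a closed subset of a $\CAT^\kappa$ space, containing every geodesic of length $<\varpi$ with ends in $S$. Then each point at distance $<\varpi/2$ from $S$ has a nearest point in $S$.

\item[(F4)] Let $F$ be complete and $a>0$. The cone $C_a=[0,\infty)\times_{a\cdot\id}F$ has the metric
\[
|(s,\varphi)\,(t,\psi)|_a^2=s^2+t^2-2st\cos\min\{a|\varphi\psi|,\pi\}.
\]
If $C_a$ satisfies upper (lower) $0$-comparison, then $F$ satisfies upper (lower) $a^2$-comparison. In the lower case, also $\diam F\le\pi/a$. See \cite[Theorem 4.7.1]{bbi}.
\end{enumerate}

\subsection{Globalization and doubling}
For lower bounds we also need three classical theorems.

\begin{enumerate}
\item[(F5)] A complete intrinsic space that satisfies lower $\kappa$-comparison in a neighborhood of each point satisfies it globally \cite{bgp,akp}.

\item[(F6)] If $X\in\CBB^\kappa$, then its double $\tilde X$ along $\partial X$ is in $\CBB^\kappa$ and has no boundary \cite{pr91,pt97}. We put $\tilde X=X$ if $\partial X=\emptyset$.

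\item[(F7)] Each point $x$ of a $\CBB^\kappa$ space has arbitrarily small compact convex neighborhoods, and near $x$ there is a Lipschitz function $h$ with $h''\le-1$ along unit-speed geodesics (\cite{pr94}; see \cite[7.1.1, 7.1.2]{pt07}).
\end{enumerate}

In (F7), take $\delta>0$ with $2\delta|\kappa|\le1$, and put $u=h(x)-h+\delta$. Near $x$ we have $0<u<2\delta$, and so $u''+\kappa u\ge0$. Hence \emph{$x$ has a compact convex neighborhood carrying a positive $\kappa$-convex function}.

\subsection{Convex functions and gradients}
On an interval of length $<\varpi$, a $\kappa$-concave function $g$ lies above the sinusoid with the same end values. This property characterizes $\kappa$-concavity and passes to pointwise limits. It implies that
\begin{equation}\label{eq:quot}
\frac{g(t)-g(0)\cs t}{\sn t}\quad\text{is nonincreasing for }0<t<\varpi,
\end{equation}
with limit $g^+(0)$ at $0$. For $\kappa$-convex functions the inequalities are reversed.

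For $\kappa$-concave $g$ on a space of either class, we need only the length of the gradient. This is
\[
|\nabla_pg|=\max\{0,\ \sup\nolimits_\gamma\,(g\circ\gamma)^+(0)\},
\]
where $\gamma$ runs over the unit-speed geodesics from $p$.

If $X\in\CBB^\kappa$, the tangent cone $T_pX$ is the limit of rescalings of $X$ at $p$, and is the cone over the compact space of directions $\Sigma_p$. We have $p\in\partial X$ exactly when $T_pX$ has boundary. If $\dim X\ge2$, then $\Sigma_p\in\CBB^1$ has dimension $\dim X-1$, and has boundary exactly when $p\in\partial X$. The differential $d_pg$ of a $\kappa$-concave function restricts to a Lipschitz $1$-concave function on $\Sigma_p$. See \cite{bgp} and \cite[\S1.3]{pt07}.

\subsection{Sufficiency}
The next theorem is used only for the ``if'' statements.

\begin{thm}[{\cite[Theorems 1.1, 1.2]{ab04}}]\label{thm:suff}
\emph{(a)} Conditions (1)--(3) of Theorem \ref{thm:A} imply $W\in\CAT^\kappa$.

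\emph{(b)} Assume conditions (1) and (2) of Theorem \ref{thm:B}, and let $F\in\CBB^{\kappa'}$. Suppose $\kappa'\ge\kappa f^2$ on $B$ if $Z=\emptyset$, and $\kappa'\ge|\nabla f|^2$ on $Z$ if $Z\ne\emptyset$. Then $W\in\CBB^\kappa$.
\end{thm}

\section{Warped products}\label{sec:wp}

\begin{defn}
The set $W$ is $B\times F$ with $\{z\}\times F$ collapsed to a point for each $z\in Z$. A curve $\gamma$ in $W$ is \emph{admissible} if its projection $\gamma_B$ is Lipschitz, and its projection $\gamma_F$ is Lipschitz, with a common constant, on the intervals where $f\circ\gamma_B>0$. With $v_B$ and $v_F$ the speeds of the projections,
\begin{equation}\label{eq:length}
\length\gamma=\int\sqrt{v_B^2+f(\gamma_B)^2v_F^2}\,,
\end{equation}
where the second term is zero over $Z$. Distance in $W$ is the infimum of these lengths.
\end{defn}

We record three immediate consequences of \eqref{eq:length}.

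\begin{enumerate}
\item[(W1)] Let $\rho:B\to B'$ and $\sigma:F\to F'$ be $1$-Lipschitz. If $f'\circ\rho\le f$ along $\gamma_B$, then the image of $\gamma$ under $\rho\times\sigma$ in $B'\times_{f'}F'$ is no longer than $\gamma$. Likewise the projection $W\to B$ is $1$-Lipschitz, and is an isometry on each leaf $B\times\{\varphi\}$.

\item[(W2)] If $f\ge c>0$ on $\ball(p,r)$, then
\[
\min\{2r,\,c\,|\varphi\psi|\}\le|(p,\varphi)\,(p,\psi)|\le f(p)\,|\varphi\psi|.
\]
Indeed, a curve joining these points has length $\ge2r$ unless it stays over $\ball(p,r)$.

\item[(W3)] If $p\notin Z$, then on shrinking neighborhoods of $(p,\varphi)$ the ratio of the metric of $W$ to the product metric of $B\times(f(p)\cdot F)$ tends uniformly to $1$.
\end{enumerate}

\begin{lem}\label{lem:factors}
If $W$ is in $\CAT^\kappa$ or $\CBB^\kappa$, then $B$ is in the same class and $F$ is complete. In the $\CBB^\kappa$ case, $F$ is also geodesic and finite-dimensional.
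\end{lem}

\begin{proof}
By (W1), $B$ is isometric to a retract of $W$, hence to a closed subset. For $p\notin Z$ the leaf $\{p\}\times F$ is closed in $W$, and by (W2) it is homeomorphic to $F$ by a map that is uniformly bi-Lipschitz at small distances. So $F$ is complete. In the $\CBB^\kappa$ case it is also finite-dimensional and locally compact, hence geodesic.
\end{proof}

\begin{lem}\label{lem:ekeland}
Suppose $B$ is complete, $b>0$, and $f(x)<b\,d_Z(x)$. Then there is $p\in B$ with
\[
|xp|<d_Z(x),\qquad 0<f(p)\le f(x),\qquad f(q)\ge f(p)-b\,|pq|\ \text{ for all }q\in B.
\]
\end{lem}

\begin{proof}
For any continuous $f\ge0$ on a complete space, Ekeland's principle \cite{e} gives a point $p$ satisfying the last inequality together with $f(p)+b|xp|\le f(x)$. Hence $|xp|<d_Z(x)$, and so $p\notin Z$.
\end{proof}

The next two propositions transfer a curvature bound from $W$ to $F$. In each, ``comparison'' means either upper comparison throughout or lower comparison throughout.

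\begin{prop}[Vertical limits]\label{prop:flat}
Let $B$ be complete and let $W$ satisfy $\kappa$-comparison. Suppose there are points $x_i\notin Z$ with
\[
f(x_i)\to\inf f\qquad\text{and}\qquad f(x_i)/d_Z(x_i)\to0,
\]
as is always the case if $Z=\emptyset$. Then $F$ satisfies $\kappa(\inf f)^2$-comparison.
\end{prop}

\begin{proof}
Choose $b_i\to0$ with $b_i>f(x_i)/d_Z(x_i)$, and let $p_i$ be given by Lemma \ref{lem:ekeland}. Then $f(p_i)\to\inf f$. Let $\varphi,\psi\in F$ and $\ell=|\varphi\psi|>0$. On $\ball(p_i,\ell f(p_i))$ we have $f\ge(1-b_i\ell)f(p_i)$. So for large $i$, (W2) gives
\[
(1-b_i\ell)\,\ell\le\frac{|(p_i,\varphi)\,(p_i,\psi)|}{f(p_i)}\le\ell .
\]
The metric of $W$ divided by $f(p_i)$ satisfies $\kappa f(p_i)^2$-comparison. Now let $i\to\infty$.
\end{proof}

\begin{prop}[Conical limits]\label{prop:cone}
Let $W$ satisfy $\kappa$-comparison, and let $a>0$. Suppose that for each $\epsilon\in(0,a)$ there is a realizer $\alpha$ of slope $<a+\epsilon$ such that $f\ge(a-\epsilon)d_Z$ near $\alpha(0)$. Then $C_a$ satisfies $0$-comparison.
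\end{prop}

\begin{proof}
Fix a quadruple in $C_a$, and then $\epsilon$ and $\alpha$. For a point $x=(s,\varphi)$ of the quadruple and small $\lambda>0$, put $x_\lambda=(\alpha(\lambda s),\varphi)\in W$. We claim that for any two points $x,y$ of the quadruple and all small $\lambda$,
\begin{equation}\label{eq:pinch}
|xy|_{a-\epsilon}\le\lambda^{-1}|x_\lambda y_\lambda|\le|xy|_{a+\epsilon}.
\end{equation}
Since $f(\alpha(t))\le(a+\epsilon)t$ for small $t$, (W1) shows that $\alpha\times\id$ does not increase the length of curves near the vertex of $C_{a+\epsilon}$. Likewise $d_Z\times\id:W\to C_{a-\epsilon}$ does not increase the length of curves lying over a small neighborhood of $\alpha(0)$. These two maps take $(\lambda s,\varphi)$ to $x_\lambda$ and back. Almost shortest curves between the points concerned stay within $O(\lambda)$ of the vertex and of $\alpha(0)$, respectively. This proves \eqref{eq:pinch}.

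The metric of $W$ divided by $\lambda$ satisfies $\kappa\lambda^2$-comparison. Let $\epsilon\to0$, choosing $\lambda=\lambda(\epsilon)\to0$ so that \eqref{eq:pinch} holds. By the formula in (F4), both outer terms tend to $|xy|_a$.
\end{proof}

\section{Base and warping function, $\CAT$ and $\CBB$}\label{sec:base}

We state the main step locally, so that it can also be applied to the double of $B$.

\begin{prop}\label{prop:local}
Let $B\in\CAT^\kappa$ (respectively $\CBB^\kappa$) and $p\notin Z$. Suppose some point $(p,\varphi)$ has a neighborhood in $W$ isometric to a subset of a space of the same class. Then $f$ is $\kappa$-convex (respectively $\kappa$-concave) near $p$.
\end{prop}

\begin{proof}
\setcounter{claim}{0}
Choose a neighborhood $V\subset B-Z$ of $p$, of diameter $<\varpi/2$, such that $V\times\{\psi\}$ lies in the given neighborhood for all $\psi$ near $\varphi$. Let $\alpha:[0,L]\to V$ be a stable unit-speed geodesic. Put
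\[
g=f\circ\alpha,\qquad I(t)=\int_0^tg^{-2},\qquad D_\psi(t)=|(\alpha(0),\psi)\,(\alpha(t),\varphi)|.
\]
Since $F$ is intrinsic and not a point, we may let $\psi\to\varphi$ with $\ell=|\varphi\psi|>0$.

\begin{claim}
For each $t\in(0,L]$, we have $D_\psi(t)=t+\dfrac{\ell^2}{2I(t)}+o(\ell^2)$.
\end{claim}

Write $I=I(t)$. Follow $\alpha|[0,t]$ in $B$, while in $F$ following a path of length $\ell'$ from $\psi$ to $\varphi$ with speed $\ell'/(Ig^2)$. (This is the speed suggested by Clairaut's relation.) The resulting curve has length
\[
\int_0^t\sqrt{1+(\ell'/I)^2g^{-2}}\ \le\ t+\frac{\ell'^2}{2I}.
\]
Letting $\ell'\to\ell$ gives the upper bound.

For the lower bound, join the two points by an admissible curve $\gamma$ of length $\le D_\psi(t)+\ell^3$. As $\ell\to0$, the length of $\gamma_B$ tends to $t$, so after reparametrization $\gamma_B$ converges to $\alpha|[0,t]$, which is stable too. Hence $f$ is bounded away from $0$ along $\gamma_B$, and $\int f^{-2}v_B\to I$. Put $c=\ell/I$. The Cauchy--Schwarz inequality gives
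\[
\sqrt{v_B^2+f^2v_F^2}\ \ge\ \sqrt{1-c^2/f^2}\;v_B+c\,v_F .
\]
Since $\int v_B\ge t$ and $\int v_F\ge\ell$, integration yields
\[
\length\gamma\ \ge\ t-\tfrac12c^2I+c\ell-o(\ell^2)\ =\ t+\frac{\ell^2}{2I}-o(\ell^2).
\]

We write the rest of the proof for $\CBB^\kappa$. For $\CAT^\kappa$, exchange concave with convex and reverse the comparisons that follow from it.

\begin{claim}
$I(L)\le\dfrac{\sn L}{g(0)\,g(L)}$.
\end{claim}

Since $\md''+\kappa\md=1$, (F1) shows that $2\ell^{-2}(\md D_\psi(t)-\md t)$ is a $\kappa$-concave function of $t$. By claim 1, it converges on $(0,L]$ to $H(t)=\sn t/I(t)$. So $H$, extended continuously by $H(0)=g(0)^2$, is $\kappa$-concave. By \eqref{eq:quot},
\[
\frac1{I(t)}-g(0)^2\,\frac{\cs t}{\sn t}
\]
is nonincreasing. Its derivative is $g(0)^2/\sn^2t-1/(g(t)I(t))^2$, and the claim follows.

\begin{claim}
$f$ is $\kappa$-concave on $V$.
\end{claim}

If not, then by continuity concavity fails in the interior of some geodesic in $V$. So by (F2) there are a stable $\alpha$ and a sinusoid $y$ with $g=y$ at $0$ and $L$, and $g<y$ on $(0,L)$. As $y$ has positive end values and $L<\varpi$, it is positive. Moreover $(\sn/y)'=y(0)/y^2$. Therefore
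\[
I(L)>\int_0^Ly^{-2}=\frac{\sn L}{y(0)\,y(L)}=\frac{\sn L}{g(0)\,g(L)},
\]
contrary to claim 2.
\end{proof}

\begin{thm}[Theorems \ref{thm:A}\,(1) and \ref{thm:B}\,(1)]\label{thm:base}
If $W\in\CAT^\kappa$, then $B\in\CAT^\kappa$ and $f$ is $\kappa$-convex. If $W\in\CBB^\kappa$, then $B\in\CBB^\kappa$, $f$ is $\kappa$-concave, and every geodesic of $B$ with an interior point in $Z$ lies in $Z$.
\end{thm}

\begin{proof}
Lemma \ref{lem:factors} gives the statements about $B$. Let $\alpha$ be a unit-speed geodesic in $B$. By Proposition \ref{prop:local}, $g=f\circ\alpha$ satisfies the required inequality wherever it is positive.

In the $\CAT^\kappa$ case, restrict to an interval of length $<\varpi$, and let $y\ge0$ be the sinusoid with the end values of $g$. On any component of $\{g>y\}$, the function $g$ would be positive, hence $\kappa$-convex, hence $\le y$. So $g\le y$.

In the $\CBB^\kappa$ case, suppose $g(t_0)=0$ at an interior point and $g(t_1)>0$, say with $t_1>t_0$. Lift $\alpha$ to $B\times\{\varphi\}$ before time $t_0$ and to $B\times\{\psi\}$ afterward. By (W1) this is a geodesic for every $\psi$, so geodesics of $W$ branch, which is impossible. Thus $g$ is either identically zero or positive at all interior points, and in both cases it is $\kappa$-concave.
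\end{proof}

\section{Gluing the base, $\CBB$}\label{sec:glue}

Suppose two copies of an intrinsic space are glued along a nonempty closed set $G$. Distances within each copy are unchanged, and points $x,y$ of different copies are at distance $\inf_{q\in G}(|xq|+|qy|)$. In particular, the glued metric near a point depends only on the part of $G$ near that point.

Let $B\in\CBB^\kappa$, let $\tilde f$ be the extension of $f$ to the double $\tilde B$, and put $U=\{f^\dag>0\}\subset B^\dag$. If $\partial B-Z\ne\emptyset$, it follows that the natural map $\Pi:B^\dag\to\tilde B$ is $1$-Lipschitz, and that
\begin{equation}\label{eq:Pi}
\Pi:U\to\{\tilde f>0\}\quad\text{is a locally isometric homeomorphism.}
\end{equation}

\begin{thm}[Theorem \ref{thm:B}\,(2)]\label{thm:glue}
If $W\in\CBB^\kappa$, then $B^\dag\in\CBB^\kappa$ and $f^\dag$ is $\kappa$-concave.
\end{thm}

\begin{proof}
\setcounter{claim}{0}
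By Theorem \ref{thm:base}, we may assume $\partial B-Z\ne\emptyset$. The space $B^\dag$ is proper, intrinsic and finite-dimensional.

\begin{claim}
$\tilde f$ is $\kappa$-concave on $\{\tilde f>0\}$.
\end{claim}

Only points $p\in\partial B-Z$ are not covered by Theorem \ref{thm:base}. By Lemma \ref{lem:factors} there is a unit-speed geodesic $\beta:J=[0,\ell]\to F$ with $\ell>0$. It has the $1$-Lipschitz left inverse $\psi\mapsto\min\{|\beta(0)\psi|,\ell\}$. By (W1), $X=B\times_fJ$ is isometric to a retract of $W$, so $X\in\CBB^\kappa$.

For $q\notin Z$ and $0<t<\ell$, (W3) gives $T_{(q,t)}X=T_qB\times\R$. So $(q,t)\in\partial X$ if and only if $q\in\partial B$. Now $\tilde B\times_{\tilde f}J$ consists of two copies of $X$ glued along $\partial B\times J$: each copy is isometrically embedded by (W1), and any curve from one to the other meets that set. Hence $\tilde B\times_{\tilde f}J$ is isometric to $\tilde X$ near $(p,\ell/2)$. By (F6), Proposition \ref{prop:local} applies to it.

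\begin{claim}
$U$ is dense in $B^\dag$, and any $x,y\in U$ are joined in $U$ by curves of length arbitrarily close to $|xy|$.
\end{claim}

By Theorem \ref{thm:base}, a geodesic of $B$ starting outside $Z$ can meet $Z$ only at its other end. This gives density, and shows that geodesics between points of $B-Z$ avoid $Z$. If $x$ and $y$ are in different copies, use broken geodesics through points of $\partial B-Z$, which is dense in the gluing set.

\begin{claim}
Each $w\in B^\dag$ has a neighborhood $\Omega$, and compact sets $K_\epsilon\subset U$ for $\epsilon>0$, with these properties. The intrinsic metric of $K_\epsilon$ agrees locally with the metric of $B^\dag$, and
\[
|xy|_{K_\epsilon}\to|xy|\quad\text{as }\epsilon\to0,\qquad\text{for all }x,y\in U\cap\Omega.
\]
\end{claim}

By (F7), $\Pi(w)$ has a compact convex neighborhood $N\subset\tilde B$ carrying a positive $\kappa$-convex function $u$. Put
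\[
K_\epsilon=\Pi^{-1}\{x\in N:\tilde f(x)\ge\epsilon\,u(x)\}.
\]
This is a compact subset of $U$. By claim 1, $\tilde f-\epsilon u$ is $\kappa$-concave on $N\cap\{\tilde f>0\}$. So if it is nonnegative at the ends of a short geodesic in that set, it is nonnegative throughout. By \eqref{eq:Pi}, any two sufficiently close points of $K_\epsilon$ are therefore joined in $K_\epsilon$ by a geodesic of $B^\dag$.

Choose $r$ with $\ball(\Pi(w),3r)\subset N$, and let $\Omega=\ball(w,r)$. For $x,y\in U\cap\Omega$, the curves of claim 2 may be taken of length $<2r$. Each is then a compact subset of $U\cap\Pi^{-1}(N)$, and so lies in $K_\epsilon$ for all small $\epsilon$. This proves the claim.

\begin{claim}
The theorem holds.
\end{claim}

Each component of $K_\epsilon$, with its intrinsic metric, is compact and locally isometric to a subset of $\tilde B$. By (F5) it satisfies lower $\kappa$-comparison. Letting $\epsilon\to0$, so does $U\cap\Omega$, and by density so does $\Omega$. By (F5) again, so does $B^\dag$.

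By continuity and (F2), it is enough to check $\kappa$-concavity of $f^\dag$ along stable geodesics lying in some $\Omega$. By claims 2 and 3, such a geodesic is a limit of shortest curves of sets $K_{\epsilon_i}$, with convergence of lengths. These curves are local geodesics in $U$, so $f^\dag$ is $\kappa$-concave along them by claim 1, and hence along their limit.

Finally, suppose $\kappa>0$. If a geodesic of length $\varpi$ started at $x\in U$, then by \eqref{eq:quot} the value of $f^\dag$ at its other end would be $\le-f^\dag(x)<0$. Since $U$ is dense, $\diam B^\dag\le\varpi$.
\end{proof}

\section{Curvature of the fiber, $\CBB$}\label{sec:cbb}

Proposition \ref{prop:cone} calls for a lower bound on $f$ near a footpoint. It will come from the fact that, in the absence of boundary, a concave function descends at least as steeply as it ascends. We include the proof from \cite[\S1.3]{pt07}.

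\begin{lem}\label{lem:support}
Let $X\in\CBB^\kappa$ have positive dimension and no boundary. Let $g$ be $\kappa$-concave near $p$, and put $h=d_pg|\Sigma_p$. Then $\max h\le-\min h$.
\end{lem}

\begin{proof}
In dimension one this is the usual inequality between one-sided derivatives. In higher dimensions, let $\xi$ be a minimum point of $h$. Then $d_\xi h\ge0$, so $d_\xi h=0$ by induction. By \eqref{eq:quot},
\[
h(\xi)\le h(\eta)\le h(\xi)\cos|\xi\eta|\qquad\text{for all }\eta\in\Sigma_p.
\]
Taking $\eta\ne\xi$ gives $h(\xi)\le0$, and then $h\le-h(\xi)$.
\end{proof}

\begin{lem}\label{lem:growth}
Assume conditions (1) and (2) of Theorem \ref{thm:B}.
\begin{enumerate}
\item[(i)] If $Z=\emptyset$, then $\kappa\le0$.
\item[(ii)] If $z\in Z$ and $0<b<|\nabla_zf|$, then $f\ge b\,d_Z$ near $z$.
\end{enumerate}
\end{lem}

\begin{proof}
We first note that for $p\notin Z$ and $b\ge0$,
\begin{equation}\label{eq:updown}
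f(q)\ge f(p)-b\,|pq|\ \text{ for all }q\in B\quad\Longrightarrow\quad|\nabla_pf|\le b .
\end{equation}
Indeed, the hypothesis passes to $\tilde f$, since folding $\tilde B\to B$ is $1$-Lipschitz. Also $\tilde f$ is $\kappa$-concave near $p$, by condition (1) if $p\notin\partial B$, and by condition (2) and \eqref{eq:Pi} otherwise. So Lemma \ref{lem:support} applies in $\tilde B$.

(i) If $\kappa>0$, then $B$ is compact and $f$ has a minimum point $p$. By \eqref{eq:updown}, $|\nabla_pf|=0$. Then \eqref{eq:quot} gives $f(q)\le f(p)\cs|pq|<f(p)$ for $q\ne p$ near $p$, a contradiction.

(ii) By \eqref{eq:quot}, $|\nabla_pf|>b$ if and only if there is $q$ with $0<|pq|<\varpi$ and
\[
f(q)-f(p)\cs|pq|>b\sn|pq|.
\]
This condition is open in $p$, so it holds on a ball $\ball(z,2r)$. Suppose $f(x)<b\,d_Z(x)$ for some $x\in\ball(z,r)$. Lemma \ref{lem:ekeland} and \eqref{eq:updown} then give $p\in\ball(z,2r)$ with $|\nabla_pf|\le b$, a contradiction.
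\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}\,(b)]
A realizer with footpoint $z$ has slope at most $|\nabla_zf|$. Conversely, let $z\in Z$ and $0<b<|\nabla_zf|$. There are points $x\notin Z$ arbitrarily close to $z$. Since $B$ is proper, each is the end of a realizer, whose footpoint lies within $2|xz|$ of $z$. For $x$ close enough to $z$, this realizer has slope $\ge b$ by Lemma \ref{lem:growth}\,(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $W\in\CBB^\kappa$. Conditions (1) and (2) are Theorems \ref{thm:base} and \ref{thm:glue}. By Lemma \ref{lem:factors}, $F$ is complete and finite-dimensional.

If $Z=\emptyset$, Proposition \ref{prop:flat} gives (3). No diameter bound is needed, because $\kappa_F\le0$ by Lemma \ref{lem:growth}\,(i).

If $Z\ne\emptyset$, let $\alpha$ be any realizer, with slope $a$ and footpoint $z$. For small $t>0$, \eqref{eq:quot} gives $0<f(\alpha(t))\le a\sn t$. Thus $0<a\le|\nabla_zf|$. By Lemma \ref{lem:growth}\,(ii), Proposition \ref{prop:cone} applies, with this same $\alpha$ for every $\epsilon$. By (F4), $F$ satisfies lower $a^2$-comparison and $\diam F\le\pi/a$. Since $F$ is not a point, the slopes $a$ are bounded. Passing to their supremum gives (4).

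Conversely, assume (1)--(4). The hypotheses of Theorem \ref{thm:suff}\,(b) hold with $\kappa'=\kappa_F$, by Lemma \ref{lem:growth}\,(i) if $Z=\emptyset$, and by Theorem \ref{thm:C}\,(b) otherwise.
\end{proof}

\section{Curvature of the fiber, $\CAT$}\label{sec:cat}

Here the lower bound on $f$ comes directly from convexity. Assume condition (1) of Theorem \ref{thm:A}, and let $Z\ne\emptyset$. Since $f\ge0$ is $\kappa$-convex, it vanishes on every geodesic of length $<\varpi$ with ends in $Z$. By (F3), every point with $0<d_Z<\varpi/2$ is the end of a realizer. Such points exist because $B$ is intrinsic. Let $a=\sqrt{\kappa_{\rm foot}}$ be the infimum of the slopes of realizers. The convex form of \eqref{eq:quot} gives
\begin{equation}\label{eq:lower}
f\ge a\sn d_Z\qquad\text{where }d_Z<\varpi/2 .
\end{equation}
Choosing points close to the footpoints of suitable realizers, we also obtain $x_i\notin Z$ with
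\begin{equation}\label{eq:seq}
d_Z(x_i)\to0,\qquad f(x_i)/d_Z(x_i)\to a .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}\,(a)]
Let $0<d=d_Z(p)<\varpi/2$, and let $\alpha$ be a realizer ending at $p$. Then $f(\alpha(t))\le f(p)\sn t/\sn d$, with equality at $t=d$. Comparing derivatives there and using \eqref{eq:lower},
\[
|\nabla_p(-f)|\ge f(p)\,\frac{\cs d}{\sn d}\ge a\cs d .
\]
So the limit in the theorem is at least $a^2$.

Now let $b>a$. For large $i$, Lemma \ref{lem:ekeland} applies to the points $x_i$ of \eqref{eq:seq}. It gives points $p_i$ with $0<d_Z(p_i)<2d_Z(x_i)$ and $|\nabla_{p_i}(-f)|\le b$. So the limit is at most $b^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\setcounter{claim}{0}
Sufficiency is Theorem \ref{thm:suff}\,(a). Let $W\in\CAT^\kappa$. Condition (1) is Theorem \ref{thm:base}. Since $F$ is complete by Lemma \ref{lem:factors}, it remains to show that $F$ satisfies upper $\kappa_F$-comparison. If $Z=\emptyset$, this is Proposition \ref{prop:flat}. Otherwise $0\le\kappa_F\le a^2$, and there are three cases.

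\begin{claim}
The comparison holds if $\kappa_F=0$.
\end{claim}

Apply Proposition \ref{prop:flat}, noting that $\inf f=0$. If $a=0$, use the points of \eqref{eq:seq}. If $\kappa_{\rm far}=0$, then $\kappa>0$, and we use points with $d_Z(x_i)\ge\varpi/2$ and $f(x_i)\to0$.

\begin{claim}
The comparison holds if $\kappa_F=a^2>0$.
\end{claim}

By \eqref{eq:lower} and the definition of $a$, Proposition \ref{prop:cone} applies. Now use (F4).

\begin{claim}
The comparison holds if $0<\kappa_F<a^2$.
\end{claim}

Here $\kappa_F=\kappa_{\rm far}$, so $\kappa>0$. Scaling $B$ and $f$ by the same factor changes neither $F$, $a$ nor $\kappa_F$, so we may assume $\kappa=1$. Put $m=\sqrt{\kappa_F}$. Then $m<a$, and $m$ is the infimum of $f$ on $A=\{d_Z\ge\pi/2\}$.

Let $p\in A$. Then
\begin{equation}\label{eq:far}
f(q)\ge m\cos|pq|\qquad\text{whenever }|pq|<\pi/2 .
\end{equation}
For $q\in A$ this is clear. For $q\notin A$ it follows from \eqref{eq:lower}, since $d_Z(q)\ge\pi/2-|pq|$.

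Let $\varphi,\psi\in F$ with $m|\varphi\psi|<\pi$. An admissible curve $\gamma$ of length $<\pi$ from $(p,\varphi)$ to $(p,\psi)$ stays over $\ball(p,\pi/2)$. Consider the curve on the unit sphere with latitude $|p\,\gamma_B|$ and longitude $m|\varphi\,\gamma_F|$. By \eqref{eq:length} and \eqref{eq:far} it is no longer than $\gamma$, and it joins two points of the equator at distance $m|\varphi\psi|$. Hence
\[
m\,|\varphi\psi|\le|(p,\varphi)\,(p,\psi)|\le f(p)\,|\varphi\psi| .
\]
Let $p$ vary in $A$ so that $f(p)\to m$. It follows that every quadruple of $m\cdot F$ with all distances $<\pi$ satisfies upper $1$-comparison. The other quadruples satisfy it by convention. Thus $F$ satisfies upper $m^2$-comparison.
\end{proof}

\end{document}
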